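\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Htot}{H_{\mathrm{tot}}}
\newcommand{\Hlin}{H^{\mathrm{lin}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Sharp maximum work principle for macroscopic bodies in unbounded space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From Hamiltonian dynamics we derive the maximum work principle for $n+1$ bodies that move in unbounded space, interact with finite range, and carry arbitrary thermal internal degrees of freedom. To leading order, the work obtained by time $t$ exceeds the drop in free energy by at most $nkT\log t$, and by at most $(n-1)kT\log t$ in an impact. Larger excesses are exponentially unlikely. Both coefficients are optimal, while without the finite range the optimal coefficient is $3n$. In particular, two colliding bodies obey a bound independent of time and volume, whereas three can turn an arbitrarily large amount of heat into kinetic energy.
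\end{abstract}

\maketitle

The maximum work principle says that a system at one temperature cannot deliver more work than it loses in free energy. Its standard mechanical derivations \cite{driven} let an external agent impose the macroscopic motion. When that motion is itself dynamical, it can absorb entropy as well as energy. The principle then holds only up to a correction, and one has to show that the correction is small.

In this letter we determine how large the correction can be when the bodies are free to fly apart. We bound it in terms of macroscopic data alone, and we construct Newtonian systems that attain the bound to leading order.

The closest earlier work is that of Maes and Tasaki \cite{MT}, whose setting we adopt. They bound the mean work in a finite volume. Their correction contains $kT\log\eta$, where $\eta$ is the ratio of the available to the initial configuration volume. For $n$ position vectors in a container large enough not to be felt before time $t$, this term grows like $3nkT\log t$, and without a container it is infinite. Tasaki \cite{T} obtained a volume-independent bound with exponential tails for one ball and a plane wall, using the symmetry of the wall. Later work has extended the entropy balance \cite{DJ} and derived exact fluctuation relations with back reaction \cite{JDR,DC}. These relations contain the entropy change of the macroscopic variables, which depends on the unknown solution of the equations of motion. Results at random times are available for Markov dynamics \cite{Neri}, which we do not assume.

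Our proof runs the motion backward. Groups of bodies that have not yet met cannot steer toward each other. Hence the final configurations that lead back to a common origin fill a volume of order $t^n$, rather than $t^{3n}$. Integration over relative translations along a collision tree is a technique of the kinetic theory of hard spheres \cite{tree}. Here we apply it to inelastic encounters of arbitrary duration, in which the speeds are among the unknowns.

\paragraph*{Setting ---}
A classical system of particles is divided into bodies $0,1,\ldots,n$, where $n\ge1$, with masses $m_i$. We put $m:=\min_i m_i$. Body $0$ may be a fixed apparatus together with its reservoirs, in which case $m_0=\infty$. Otherwise the system is translation invariant and we remove its center of mass. Let $\br_i$ be the center of mass of body $i$ relative to body $0$, so that $\br_0=0$, and let $\bp_i$ be the conjugate momentum. We write $\bR=(\br_1,\ldots,\br_n)$, $\bP=(\bp_1,\ldots,\bp_n)$ and $\Gamma=(\bP,\bR,X)$, where $X$ collects the internal canonical variables. Then $\Htot=H(\bP,\bR)+h_\bR(X)$ with
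\begin{equation}
H=\sum_{i=1}^n\frac{|\bp_i|^2}{2m_i}+\frac{|\sum_i\bp_i|^2}{2m_0}+U(\bR).
\label{e:H}
\end{equation}
We assume that $\Htot$ is $C^2$ on the open set where it is finite, and that the flow $\Gamma\mapsto\Gamma_s$ exists for all times.

As in \cite{MT}, the initial density is
\begin{equation}
\nu_0(\Gamma)=\tilde\nu_0(\bP,\bR)\,e^{\beta\{F_0(\bR)-h_\bR(X)\}}\chi[X\in\cC(\bR)].
\label{e:nu}
\end{equation}
Here $\beta=1/kT$, $\chi$ is an indicator, $\cC(\bR)$ is an arbitrary initial constraint, and $e^{-\beta F_0(\bR)}=\int_{\cC(\bR)}dX\,e^{-\beta h_\bR(X)}$. The same integral over all $X$ defines the free energy $F(\bR)\le F_0(\bR)$. The macroscopic density $\tilde\nu_0$ is at most $\rho$ and vanishes outside a bounded set $\cB$. We assume that
\begin{equation}
K:=\beta\Bigl\{\sup_{\cB}(H+F_0)-\inf_\bR(U+F)\Bigr\}
\label{e:K}
\end{equation}
is finite. Note that $K\ge0$.

In place of a container we assume a finite range. Let $\pi$ be a partition of $\{0,\ldots,n\}$ into blocks. Call $\bR$ {\em $\pi$-split} if bodies in different blocks are more than $a/2$ apart. A {\em $\pi$-shift} is a displacement $\xi=(\xi_i)$ of the bodies that is constant on each block and zero on the block of $0$. The system is {\em local} if, for every $\pi$ and every $\pi$-shift $\xi$,
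\begin{equation}
\Htot(\bP,\bR+\xi,X)=\Htot(\bP,\bR,X)
\label{e:loc}
\end{equation}
whenever both $\bR$ and $\bR+\xi$ are $\pi$-split. Bodies of bounded size with intermolecular forces of finite range are local. They may stick, rotate, or release stored energy. Locality persists when $a$ is increased, so we choose $a$ such that all $|\br_i|\le a$ on $\cB$. Two bodies are {\em near} if $|\br_i-\br_j|\le a$.

For a given $t>0$, let $\tau\le t$ be the supremum of the time that a trajectory can spend with $(\bP,\bR)\in\cB$ during an interval of length $t$. We speak of an {\em impact} if the bodies arrive freely from infinity. Precisely, $\bP$ is constant in the whole past of every state with $(\bP,\bR)\in\cB$, and $\inf_\cB|\dot\bR|>0$. Between any two visits to $\cB$ the motion is then uniform. Thus for an impact
\begin{equation}
\tau\le\tau_0:=\frac{\text{diameter of $\cB$ in $\bR$-space}}{\inf_\cB|\dot\bR|},
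\label{e:tau}
\end{equation}
whatever the value of $t$.

\paragraph*{Main results ---}
Along a trajectory, the work received by the macroscopic motion minus the drop in free energy is $kT$ times
\begin{equation}
Y_s:=\beta\{H(\bP_s,\bR_s)-H(\bP_0,\bR_0)-F_0(\bR_0)+F(\bR_s)\}.
\end{equation}
Let $Y_t^*$ be the supremum of $Y_s$ over $s=t$ and over all $s\in[0,t]$ at which no two bodies are near. We write $\av{\cdots}$ and $\Prob$ for averages and probabilities under (\ref{e:nu}).

Let $\kappa(\bP)$ be $\beta$ times the kinetic energy in (\ref{e:H}). Let $\Omega(E)\propto E^{3n/2}$ be the volume of $\{\bP:\kappa\le E\}$. Define
\begin{align}
\eta_a&:=\rho\,\Omega(3n)\Bigl[\frac{2\pi}{3}n(n+1)a^3\Bigr]^n,\quad
t_*:=a\sqrt{\frac{\beta m}{48n}},\nonumber\\
\Lambda&:=7\eta_a\,(1+\tau/t_*)(1+t/t_*)^{n-1}.
\label{e:Lam}
\end{align}
The number $\eta_a$ is the analogue of $\eta$, with the interaction volume in place of the container.

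{\em Theorem 1 ---} For every local system, every $t>0$ and every $w\ge0$,
\begin{equation}
\Prob(Y_t^*>w)\le\Lambda\Bigl(1+\frac{K+w}{3n}\Bigr)^{2n}e^{-w}.
\label{e:tail}
\end{equation}
Consequently, with $\lambda:=\max\{\log\Lambda,0\}$,
\begin{equation}
\av{Y_t}\le\av{Y_t^*}\le\lambda+2n\log\Bigl(2+\frac{2(K+\lambda)}{3n}\Bigr)+\frac32 .
\label{e:mean}
\end{equation}

These bounds involve neither a container nor the number of particles, and no ergodicity is assumed. For the mean work $W=\av{H(\bP_t,\bR_t)-H(\bP_0,\bR_0)}$ they give, as $t\to\infty$,
\begin{align}
W\le{}&\av{F_0(\bR_0)-F(\bR_t)}\nonumber\\
&+kT\{\gamma\log t+O(\log\log t)\},
\label{e:MWP}
\end{align}
with $\gamma=n$ in general and $\gamma=n-1$ for an impact. Inside logarithms, $t$ is measured in units of $t_*$.

The proof gives two supplements. The first covers also the times at which bodies are near. Suppose that $U+F$ is $C^1$, and let
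\[
f:=\sup_\bR\sum_{i=1}^n\int dX\,e^{\beta(F-h)}\,|\nabla_{\br_i}(h-F)|
\]
measure the equilibrium fluctuation of the forces. Then
\begin{align}
&\Prob\Bigl(\sup_{0\le s\le t}Y_s>w+1\Bigr)\nonumber\\
&\quad\le(1+\beta fa)\,\Lambda\Bigl(1+\frac{K+w}{3n}\Bigr)^{2n}e^{-w}.
\label{e:sup}
\end{align}

The second needs no locality. Suppose instead that $\bR_t$ lies in a region $\cR$ of finite volume, over which the infimum in (\ref{e:K}) may be taken. Then (\ref{e:tail}) and (\ref{e:mean}) hold for $Y_t$ after the replacements
\begin{equation}
\Lambda\to2\rho\,\Omega(3n)|\cR|,\qquad 2n\to3n/2.
\label{e:box}
\end{equation}
For the initial distribution of \cite{MT}, this $\Lambda$ is at most $2(2\pi e)^{3n/2}\eta$. We thus recover Theorem 2 of \cite{MT}, now with an exponential tail and with an additive constant that is linear rather than exponential in $n$.

None of the leading coefficients can be lowered.

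{\em Theorem 2 ---} Fix $n$, the masses, $\beta$ and $a$. There is a constant $C$ with the following property. For all large $t$, and in each case below, there is a Newtonian system of at most $C(\log t)^4$ particles, with $F_0=F$, uniform $\tilde\nu_0$, $K\le4n$ and $\rho\le(\log t)^C$, such that
\begin{equation}
Y_t\ge\gamma\log t-C\log\log t
\label{e:low}
\end{equation}
holds both in the mean and with probability at least $1-C/\log t$.

(i) $\gamma=n$, and the system is local.

(ii) $\gamma=n-1$ with $n\ge2$, and the system is a local impact with $\tau_0\le C$.

(iii) $\gamma=3n$ with $m_0=\infty$. The system is not local, and reflecting walls confine $\bR$ to a volume at most $t^{3n}(\log t)^C$.

In (i) and (ii) the event can be chosen so that no two bodies are near at time $t$. In (ii), $kT\,Y_t$ is then the gain in macroscopic kinetic energy.

For these families the upper bounds are still $\gamma\log t+O(\log\log t)$, so the two theorems match. Case (iii) shows that the term $\log\eta$ of \cite{MT} is optimal to leading order for general Hamiltonians. We do not determine the coefficient of $\log\log t$. The extremal systems depend on $t$ and use many-body forces. They mark the limit of what mechanics alone implies, and are not meant as models of ordinary materials.

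\paragraph*{Examples ---}
{\em i) Impact of two bodies:} Take $n=1$, with the bodies initially out of range and $F_0=F$. Whenever they are apart, $kT\,Y_s$ is the gain in kinetic energy. By (\ref{e:tau}) we may let $t\to\infty$ in (\ref{e:tail}). The probability that the bodies are {\em ever} found apart with a gain above $wkT$ is at most
\begin{equation}
7\eta_a(1+\tau_0/t_*)\Bigl(1+\frac{K+w}{3}\Bigr)^2e^{-w}.
\end{equation}
So the coefficient of restitution, defined by the relative speed, is at most one up to a thermal correction. Unlike \cite{T}, this needs no plane wall and no bound on the duration of contact. Unlike \cite{MT}, it needs no container.

{\em ii) Impact of three or more bodies:} By Theorem 2(ii), no such time-independent bound exists. Three bodies at one temperature can arrive with kinetic energy $O(kT)$ and leave, with probability close to one, with any prescribed larger amount. The third body acts as a catalyst and leaves the other two in a trap, from which they later escape by thermal activation. The compensating entropy is stored in the time of escape, which is recorded by the distance to the third body. Theorem 1 shows that every mechanism with this effect is exponentially slow.

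{\em iii) Machines:} Consider a fixed apparatus with $n$ moving parts, which it may eject. Even an observer who picks the best moment in hindsight is subject to (\ref{e:sup}). To exceed the maximum work by $wkT$ with a fixed probability takes a time of order $e^{w/n}$ or more, up to powers of $w$.

\paragraph*{Proof of Theorem 1 ---}
From now on $\beta=1$. The definitions give
\begin{equation}
Y_0\le0,\qquad \kappa(\bP_s)\le K+Y_s.
\label{e:kin}
\end{equation}
Every reduced mass is at least $m/2$. Hence all relative speeds are at most $u\sqrt\kappa$ with $u:=2/\sqrt m$, and
\[
L_s:=u\int_0^s ds'\sqrt{\kappa(\bP_{s'})}
\]
bounds the length of each curve $\br_i-\br_j$. Fix $t$ and $w$, and put
\begin{gather*}
E:=K+3n+w,\qquad \ell:=2ut\sqrt E,\\
\theta(s):=1+2us\sqrt E/a,\\
c:=n(n+1)/2,\qquad v:=4\pi a^3/3.
\end{gather*}
We first treat paths with $L\le\ell$, and then show that longer paths are unlikely.

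The $a$-neighborhood of a curve of length at most $\ell$ has volume at most
\begin{equation}
v+\pi a^2\ell\le v\,\theta(t).
\label{e:tube}
\end{equation}
Indeed, each segment of a polygon adds at most $\pi a^2$ times its length, and general curves follow by approximation.

Let $\cT$ be the set of states $\Gamma$ whose backward orbit, for some duration $s\le t$, has $u\int\sqrt\kappa\le\ell$ and ends with every body near body $0$. To each $\Gamma\in\cT$ we assign partitions $\pi_n,\ldots,\pi_0$, where $\pi_k$ has $k+1$ blocks. The partition $\pi_n$ consists of singletons. Given $\pi_k$ with $k\ge1$, let $\sigma_k\ge0$ be the least backward time at which two bodies in different blocks are near. Clearly $\sigma_k\le s$. Take the first such pair in a fixed ordering of pairs, and merge its two blocks to get $\pi_{k-1}$. We write $\Gamma+\xi:=(\bP,\bR+\xi,X)$.

{\em Lemma 1.} For any $\Gamma$ and any $\pi$ with $k+1$ blocks, the set
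\[
\cS(\Gamma,\pi):=\{\text{$\pi$-shifts }\xi:\ \Gamma+\xi\in\cT,\ \pi_k(\Gamma+\xi)=\pi\}
\]
has $3k$-dimensional volume at most $\{cv\theta(t)\}^k$.

{\em Proof.} We use induction on $k$. The case $k=0$ is trivial, a point having measure one.

Let $k\ge1$ and $\xi\in\cS(\Gamma,\pi)$. The backward orbit of $\Gamma+\xi$ is $\pi$-split before its time $\sigma_k$. Subtract $\xi$ from this orbit. By (\ref{e:loc}) and uniqueness of solutions, the curves obtained from two such shifts coincide up to the smaller of their two times $\sigma_k$. They are therefore all initial pieces of a single curve, which does not depend on $\xi$. Denote its positions by $\hat\br_i$. Each curve $\hat\br_j-\hat\br_i$ has length at most $\ell$, because each of the initial pieces does.

Divide $\cS(\Gamma,\pi)$ according to the pair $(i,j)$ that is merged next, labelled so that $i$ is not in the block of $0$. There are at most $c$ choices. Fix one, and let $\pi'$ be the merged partition. Write $\xi=\xi^y+\xi'$, where $\xi^y$ moves only the block of $i$, by $y=\xi_i-\xi_j$, and $\xi'$ is a $\pi'$-shift. This change of variables has unit Jacobian.

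Since $i$ and $j$ are near at time $\sigma_k$, the vector $y$ lies in the $a$-neighborhood of the curve $\hat\br_j-\hat\br_i$. For fixed $y$ we have $\xi'\in\cS(\Gamma+\xi^y,\pi')$. The claim follows from (\ref{e:tube}), the induction hypothesis and Fubini's theorem. $\square$

Let $\cN$ be the set of states in which some pair is near.

{\em Lemma 2.} Let $\varphi(\Gamma)\ge0$ have the invariance (\ref{e:loc}), and suppose that $\int dX\,e^{F-h}\varphi\le g(\bP)$ for all $\bR$. Put
\begin{align*}
A&:=\rho\,(cv)^n\theta(t)^{n-1}\int d\bP\,g(\bP),\\
Z_s&:=e^{Y_s}\varphi(\Gamma_s)\,\chi[L_s\le\ell].
\end{align*}
Then
\begin{align}
\av{Z_t\,\chi[\Gamma_t\in\cN]}&\le2A,\label{e:a}\\
\int_0^tds\,\av{Z_s\,\chi[\Gamma_s\in\cN]}&\le2\tau A,\label{e:b}\\
\int_0^tds\,\av{Z_s}&\le3\tau\theta(t)A.\label{e:c}
\end{align}

{\em Proof.} Write $\Gamma\in\cB$ when $(\bP,\bR)\in\cB$. Energy conservation and (\ref{e:nu}) give
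\begin{equation}
\nu_0(\Gamma_0)\,e^{Y_s}\le\rho\,\chi[\Gamma_0\in\cB]\,e^{(F-h)(\Gamma_s)}.
\label{e:basic}
\end{equation}
As in \cite{MT,T}, we use Liouville's theorem to integrate over the final state. If $\Gamma_0\in\cB$, $s\le t$ and $L_s\le\ell$, then $\Gamma_s\in\cT$. Hence
\begin{equation}
\av{Z_s}\le\rho\int_\cT d\Gamma\,\chi[\Gamma_{-s}\in\cB]\,e^{F-h}\varphi,
\end{equation}
and likewise with the restriction to $\cN$. Only the indicator depends on $s$, and its integral over $[0,t]$ is at most $\tau$. It remains to bound the integrals of $e^{F-h}\varphi$ over $\cT$ and over $\cT\cap\cN$.

Divide $\cT$ according to the partition $\pi$ into connected components of the graph of near pairs in $\Gamma$. If $\pi$ has $n+1-j$ blocks, the first $j$ mergers occur at backward time zero, so $\pi_{n-j}(\Gamma)=\pi$. The set $\cN$ corresponds to $j\ge1$.

Parametrize $\bR$ by the relative positions within blocks and by a $\pi$-shift $\xi$. Integrating $e^{-\Htot}$ over $X$ shows that $U+F$ inherits the invariance (\ref{e:loc}), and hence so does $h-F$. On the part of $\cT$ under consideration, the integrand thus does not depend on $\xi$. By Lemma 1 the $\xi$ integral contributes at most $\{cv\theta(t)\}^{n-j}$. The $X$ integral then contributes at most $g(\bP)$.

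Finally, the blocks are spanned by a forest of $j$ near pairs. Its edge vectors are coordinates for the relative positions, with unit Jacobian, and they range over a volume $v^j$. The forest determines $\pi$, and there are at most $c^j/j!$ forests. The total for a given $j$ is therefore at most
\[
\frac{(cv)^n\,\theta(t)^{n-j}}{j!}\int d\bP\,g(\bP).
\]
Summing over $j\ge1$ gives (\ref{e:a}) and (\ref{e:b}). Summing over $j\ge0$ gives (\ref{e:c}). $\square$

Now let $G(\bP):=e^{-(\kappa-E)_+}$, where $x_+=\max\{x,0\}$. By (\ref{e:kin}),
\begin{equation}
\chi[Y_s>w]\le e^{Y_s-w}G(\bP_s).
\label{e:ind}
\end{equation}
Since $E\ge3n$, we have for $x\ge0$
\begin{gather*}
\Omega(E+x)\le e^{x/2}\Omega(E),\qquad \Omega'(E+x)\le\tfrac12e^{x/2}\Omega(E),\\
\sqrt{E+x}\;\Omega(E+x)\le e^{2x/3}\sqrt E\,\Omega(E).
\end{gather*}
Together with $G=\int_0^\infty dx\,e^{-x}\chi[\kappa\le E+x]$, these yield
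\begin{gather}
\int d\bP\,G\le2\Omega(E),\quad\int d\bP\,(\kappa-E)_+G\le2\Omega(E),\nonumber\\
\int d\bP\sqrt\kappa\,G\le3\sqrt E\,\Omega(E).
\label{e:int}
\end{gather}
Put $A_0:=\rho\,\Omega(E)(cv)^n\theta(t)^{n-1}e^{-w}$. The event $Y_t^*>w$ is covered by three events.

(1) {\em $L_t>\ell$.} Up to the moment at which $L$ reaches $\ell$ we have $\int\sqrt\kappa=2t\sqrt E$. As $\kappa-E\ge2\sqrt E(\sqrt\kappa-\sqrt E)$, it follows that
\[
\int_0^tds\,(\kappa-E)_+\,\chi[L_s\le\ell]\ge2Et .
\]
Where the integrand is nonzero, $Y_s>w$ by (\ref{e:kin}). Use Markov's inequality, (\ref{e:ind}), and (\ref{e:c}) with $\varphi=(\kappa-E)_+G$. The probability is at most
\[
\frac3E\,\frac\tau t\,\theta(t)A_0\le\theta(\tau)A_0 .
\]

(2) {\em $L_t\le\ell$, $Y_t>w$ and $\Gamma_t\in\cN$.} By (\ref{e:ind}) and (\ref{e:a}) with $\varphi=G$, the probability is at most $4A_0$.

(3) {\em $L_t\le\ell$, and $Y_s>w$ for some $s\le t$ with $\Gamma_s\notin\cN$.} While all distances exceed $a/2$, locality makes $\bP$ and $U+F$ constant, and hence $Y$ as well. Since $Y_0\le0$, there is a last time in $[0,s)$ at which some pair is at distance $a/2$. From then until $s$ we have $Y>w$, and the distance of this pair must grow to $a$. Therefore
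\[
u\int_0^tds'\sqrt\kappa\;\chi[Y_{s'}>w,\ L_{s'}\le\ell,\ \Gamma_{s'}\in\cN]\ge\frac a2 .
\]
By (\ref{e:ind}) and (\ref{e:b}) with $\varphi=\sqrt\kappa\,G$, the probability is at most $12u\tau\sqrt EA_0/a=6\{\theta(\tau)-1\}A_0$.

The three probabilities add up to at most $7\theta(\tau)A_0$. With $z:=E/3n\ge1$ we have $\Omega(E)=z^{3n/2}\Omega(3n)$ and $\theta(s)\le\sqrt z\,(1+s/t_*)$. This proves (\ref{e:tail}).

For the mean, suppose that (\ref{e:tail}) holds with an exponent $p\le2n$. Set $z_0:=1+(K+\lambda)/3n$ and $w_0:=\lambda+p\log(2z_0)$. Then
\[
1+\frac{K+w_0}{3n}\le z_0+\frac23\log(2z_0)\le2z_0 .
\]
The tail bound at $w=w_0+x$ is thus at most $(1+x/6n)^pe^{-x}\le e^{-2x/3}$. Integrating over $x\ge0$ bounds the mean by $w_0+3/2$, which is (\ref{e:mean}).

To prove (\ref{e:sup}), note that $\dot Y=-\dot\bR\cdot\nabla_\bR(h-F)$. This function has the invariance (\ref{e:loc}) and vanishes outside $\cN$. If $Y$ climbs from $Y_0\le0$ to above $w+1$, then $\int_0^tds\,|\dot Y|\chi[Y_s>w]\ge1$. Apply (\ref{e:ind}) and (\ref{e:b}) with $\varphi=|\dot Y|G$ and $g=uf\sqrt\kappa\,G$, and add the probability of event (1). The result is at most $(1+3fa)\theta(\tau)A_0$, which implies (\ref{e:sup}).

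For (\ref{e:box}), combine (\ref{e:basic}), (\ref{e:ind}) and (\ref{e:int}), and integrate the final position over $\cR$. This gives $\Prob(Y_t>w)\le2\rho\,\Omega(E)|\cR|e^{-w}$, and the mean follows with $p=3n/2$. The proof of Theorem 1 and its supplements is complete.

\paragraph*{Proof of Theorem 2 ---}
The mechanism is activated escape \cite{Kramers}, driven by a bath of oscillators \cite{FKM}. We need it for a finite bath and exponentially long times, so we build a trap that can be analyzed directly. Constants in $O(\cdot)$ may depend on the fixed data but not on the large parameter $\Delta$.

{\em A trap of height $\Delta$.} Fix $b>0$ and a dimension $d\in\{1,3\}$. Put
\begin{gather*}
\omega:=\sqrt{2\Delta}/b,\quad\epsilon:=\Delta^{-4},\quad s_0:=2\pi/\epsilon\omega,\\
M:=\lceil\Delta^4\rceil,\quad J:=\lceil\Delta^2e^\Delta\rceil.
\end{gather*}
Choose $\omega_1,\ldots,\omega_M\in[\omega,(1+\epsilon)\omega]$ such that
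\begin{equation}
\frac1M\sum_{j=1}^M\cos(\omega_jrs_0)\le\frac1\Delta\quad(r=1,\ldots,J).
\label{e:cos}
\end{equation}
Such frequencies exist. If they are drawn independently and uniformly, each cosine has mean zero. By Hoeffding's inequality \cite{prob}, (\ref{e:cos}) then fails with probability at most $Je^{-M/2\Delta^2}<1$.

Let $\Hlin:=\frac12\sum_j(|\dot y_j|^2+\omega_j^2|y_j|^2)$ with $y_j\in\mathbb R^d$, and let $\mu\propto e^{-\Hlin}$ be its normalized Gibbs density. Complete
\[
x:=\Bigl(\sum_j\omega_j^2\Bigr)^{-1/2}\sum_j\omega_jy_j
\]
to coordinates $(x,q)$ by an orthogonal $M\times M$ matrix. The stiffness matrix lies between $\omega^2$ and $(1+3\epsilon)\omega^2$. Hence
\begin{gather*}
\Hlin=\tfrac12|\dot x|^2+h^0(q,\dot q)+V^0,\\
V^0:=\tfrac12\bar\omega^2|x|^2+x\cdot Q(q),
\end{gather*}
where $\omega^2\le\bar\omega^2\le(1+3\epsilon)\omega^2$, the form $h^0$ is at least $\frac12(|\dot q|^2+\omega^2|q|^2)$, and $Q$ is linear with $|Q|\le3\epsilon\omega^2|q|$.

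The trap is obtained by replacing $V^0$ with $V:=\psi(|x|)V^0$. Here $\psi$ is smooth and nonincreasing, equals $1$ on $[0,b]$, and vanishes beyond $b+\delta$. The width $\delta\le b$ is chosen below.

We record three facts, in which $\vartheta\in[0,1]$ stands for any cutoff factor. First, completing the square in $x$ gives $h^0+\vartheta V^0\ge\frac12|\dot q|^2+\frac14\omega^2|q|^2$. Therefore
\begin{equation}
|Q|=O(1/\Delta)\quad\text{at energies }O(\Delta^5).
\label{e:Q}
\end{equation}
Second, under the weight $e^{-h^0}$ the variable $x\cdot Q$ is Gaussian with variance at most $9\epsilon^2\omega^2|x|^2$. So the term $\vartheta V^0$ raises the free energy of $(q,\dot q)$ by an amount between $0$ and $\frac12\vartheta\bar\omega^2|x|^2$.

Third, under $\mu$ and the linear dynamics, the components of $x$ are independent stationary Gaussian processes with covariance
\[
\frac{\sigma^2}M\sum_j\cos\omega_js,\qquad\sigma^2=\frac M{\sum_j\omega_j^2}.
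\]
Thus $\sqrt{2\Delta}\le b/\sigma\le(1+\epsilon)\sqrt{2\Delta}$. With $Z^0:=\int dq\,d\dot q\,e^{-h^0}$, Gaussian integration gives, for large $\Delta$,
\begin{equation}
e^{-\Hlin}/Z^0=(2\pi\sigma)^d\mu\le\mu.
\label{e:dom}
\end{equation}

{\em Lemma 3.} For large $\Delta$, one can choose $\delta$ so that the trap, started from $\mu$, has the following properties.

(a) The probability that $|x|\ge b$ at some time in $[0,s]$ is at most $\Delta^2(1+s)e^{-\Delta}$.

(b) Outside an event whose probability decays faster than every power of $\Delta$, the energy is at most $\Delta^5$, and from time $\Delta^6e^\Delta$ on, $x$ moves uniformly outward in $|x|>b+\delta$ with $\frac12|\dot x|^2\ge\Delta-1$.

{\em Proof.} The motion is linear until $|x|$ reaches $b$. Under $\mu$, the velocity $\dot x$ is a standard Gaussian vector independent of $x$. The mean rate of outward crossings of $|x|=b$ in the linear motion is the equilibrium flux through this sphere. It equals $(2\pi)^{-1/2}$ times the density of $|x|$ at $b$, which is $O(\Delta^{3/2}e^{-\Delta})$. Also, $|x(0)|\ge b$ has probability $O(\Delta^{1/2}e^{-\Delta})$. This proves (a).

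Next consider the first component of $x/\sigma$ at the times $rs_0$, $1\le r\le J$, in the linear motion. By (\ref{e:cos}), these standard Gaussians have correlations at most $1/\Delta$. By Slepian's inequality \cite{prob}, they are no more likely to stay below $b/\sigma$ than the variables
\[
\sqrt{1-1/\Delta}\;g_r+g_0/\sqrt\Delta,
\]
where $g_0,\ldots,g_J$ are independent standard Gaussians.

Except with probability $e^{-(\log\Delta)^2/32}$, we have $g_0\ge-\frac14\log\Delta$. It then suffices that one $g_r$ with $r\ge1$ exceed
\[
\alpha:=\frac{b/\sigma+(\log\Delta)/(4\sqrt\Delta)}{\sqrt{1-1/\Delta}} .
\]
Since $\alpha^2/2=\Delta+\frac{\sqrt2}4\log\Delta+O(1)$, each does so with probability at least $\Delta^{-1}e^{-\Delta}$. All $J$ of them fail with probability at most $e^{-\Delta}$. Outside the allowed exceptional event, $|x|$ thus starts below $b$ and reaches $b$ by the time $Js_0=O(\Delta^{11/2}e^\Delta)$.

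The energy exceeds $\Delta^5$ with probability at most $2^{dM}e^{-\Delta^5/2}$. The radial velocity at the first arrival is almost surely positive, because orbits tangent to the sphere pass through a manifold of codimension two and so form a null set.

Fix an initial state with all these properties. None of them depends on $\delta$. In the layer $b\le|x|\le b+\delta$ we have $V^0\ge\Delta-\frac12$ by (\ref{e:Q}), so the force $-V^0\nabla\psi$ points outward. The remaining force on $x$ is bounded independently of $\delta$. For small $\delta$ the layer is therefore crossed in a time $O(\delta)$, with a constant depending on the fixed state.

Meanwhile $\frac12|\dot x|^2+V$ changes at the rate $\psi\,x\cdot\dot Q$, which is also bounded independently of $\delta$. For all sufficiently small $\delta$, then, $x$ leaves the layer with $\frac12|\dot x|^2\ge\Delta-1$, and it moves freely ever after. By dominated convergence at fixed $\Delta$, a single $\delta>0$ works outside a further event of probability $e^{-\Delta}$. $\square$

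{\em Case (i).} Define $\Delta$ by $t=\Delta^7e^\Delta$, so that $\Delta=\log t-O(\log\log t)$. Let $x_i$ be the position of body $i$ relative to the center of mass of bodies $0,\ldots,i-1$, multiplied by the square root of the corresponding reduced mass. In these Jacobi coordinates $\kappa=\frac12\sum_i|\dot x_i|^2$. Choose $b$ so small that, for each $i$, the conditions $|x_j|\le6b$ for all $j\le i$ imply $|\br_j|\le a/2$ for all $j\le i$.

Give $x_i$ a three-dimensional trap of height
\[
\Delta_i:=\Delta-(i-1)D\log\Delta,\qquad D:=6n+10 .
\]
Body $i$ consists of $M_i$ particles of mass $m_i/M_i$, and its mass-weighted internal Jacobi vectors serve as $q_i$. Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ for $|x|\le2b$ and to $0$ for $|x|\ge3b$. Take $U=0$ and $h=\sum_ih_i^0+\cU_n$, where
\begin{equation}
\cU_k:=\sum_{i=1}^kV_i(x_i,q_i)\prod_{j<i}\zeta(x_j).
\label{e:U}
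\end{equation}
The $i$th term depends on no positions other than $\br_1,\ldots,\br_i$, and it vanishes unless all of these are within $a/2$ of body $0$. The system is therefore local. Its forces grow at most linearly, so the flow is global.

Let $Z:=\prod_iZ_i^0$. By the second fact above, $F\ge-\log Z$, with equality when all $x_i$ are outside their traps. Consequently
\begin{equation}
\nu_0\le\rho\,e^Ke^{-\Htot}/Z .
\label{e:dom2}
\end{equation}
Take $\tilde\nu_0$ uniform on $|x_i|\le b/\sqrt\Delta$, $|\dot x_i|\le1/\sqrt2$. Each trap contributes at most $5/4+o(1)$ to $K$, and $\rho=O(\Delta^{3n/2})$. By (\ref{e:dom}) and (\ref{e:dom2}), $\nu_0\le\rho\,e^K\prod_i\mu_i$.

Now let the traps evolve independently from $\prod_i\mu_i$, with all factors $\zeta$ omitted. Put $t_i:=\Delta_i^6e^{\Delta_i}$. By Lemma 3, with probability $1-O(\Delta^{8-D})$ the following holds for every $i$: trap $i$ has released $x_i$ by time $t_i$ as in (b), and $|x_j|<b$ up to time $t_i$ for all $j<i$.

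On this event the independent motion also solves the true equations. Indeed, up to time $t_i$ the factors $\zeta$ in the $i$th term of (\ref{e:U}) equal one near the orbit, and afterwards $V_i$ vanishes near the orbit.

On the same event, $|x_i(t)|\ge e^\Delta$ for all $i$. The independently evolved $x_i(t)$ are independent and isotropic, and each $\br_i-\br_j$ is a nontrivial linear combination of them. So the probability that the event occurs and some pair is near at time $t$ is $O(e^{-2\Delta})$.

Multiplying the exceptional probabilities by $\rho\,e^K$, we obtain
\begin{equation}
Y_t\ge\sum_i(\Delta_i-1)-K=n\Delta-O(\log\Delta),
\label{e:gain}
\end{equation}
with no pair near, with probability $1-O(\Delta^{-2})$ under $\nu_0$. Since always $Y_t\ge-K$ by (\ref{e:kin}), the bound on the mean follows as well.

{\em Case (ii).} Keep the traps for $x_1,\ldots,x_{n-1}$, and let body $n$ be a single particle that switches them on as it passes. Fix unit vectors $e_1,\ldots,e_n$ for which $\dot x_i=e_i$ gives all bodies distinct velocities. Fix $s_1>0$ such that $x_i=-s_1e_i$ gives all $|\br_i|<a$, and decrease $b$ if necessary so that $b<s_1/8$. Take $\tilde\nu_0$ uniform on
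\[
|x_i+s_1e_i|\le1/\Delta,\quad|\dot x_i-e_i|\le1/\Delta\quad(1\le i\le n).
\]
Thus $\rho=O(\Delta^{6n})$. Replace $\cU_n$ by $(1-\Theta)\,\cU_{n-1}$, where
\[
\Theta:=\psi_0(\Delta\,x_n\cdot e_n)\prod_{i=1}^n\zeta(x_i/2)
\]
and $\psi_0$ is a smooth monotone step from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$. The added term $-\Theta\,\cU_{n-1}$ vanishes unless all bodies are within $a/2$ of body $0$, so the system is still local. The interaction vanishes on $\cB$. Hence $K\le n$, and (\ref{e:dom2}) holds.

Free motion from $\cB$ has $|x_i(s)-(s-s_1)e_i|\le(1+|s|)/\Delta$. For $s\le0$, all $|x_i|>2b$, so $\cU_{n-1}=0$. For $0\le s\le2s_1$, if some $|x_i|\le2b$ then all $|x_j|<4b$, so $\Theta=1$ as long as $x_n\cdot e_n\le0$. The true motion is therefore free from $s=-\infty$ until $x_n\cdot e_n=0$. In particular we have an impact, with $\tau_0=O(1/\Delta)$. The free motion ends at a time $s_1+O(1/\Delta)$, with all $|x_i|=O(1/\Delta)$.

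As in Lemma 3, the total energy is at most $\Delta^5$, except with a probability smaller than every power of $\Delta$. Assume this, so that (\ref{e:Q}) applies. While all $|x_i|=O(1/\Delta)$, we have
\[
\cU_{n-1}=O(1/\Delta),\quad\nabla_x\cU_{n-1}=O(1),\quad\nabla_x\Theta=O(\Delta).
\]
The forces on the $x_i$ are then $O(1)$, and over a time $O(1/\Delta)$ the velocities change by $O(1/\Delta)$. So there is a nonrandom time $s_2=s_1+O(1/\Delta)$ at which
\[
x_n\cdot e_n>1/\Delta,\quad|\dot x_n-e_n|<\tfrac12,\quad\text{all }|x_i|<b .
\]
From then on $\Theta=0$, $x_n$ moves uniformly, and the other variables evolve as in case (i) with $n-1$ traps.

By Liouville's theorem and energy conservation, the density at time $s_2$ still obeys (\ref{e:dom2}). On the set just described it is at most $\rho\,e^K\prod_{i<n}\mu_i$ by (\ref{e:dom}), and $(x_n,\dot x_n)$ ranges over a fixed bounded set. Apply the argument of case (i) for each value of $(x_n,\dot x_n)$, noting that $|x_n(t)|\ge e^\Delta$ as well. The exceptional probability is $O(\Delta^{6n+8-D})=O(\Delta^{-2})$, and we obtain (\ref{e:gain}) with $n-1$ terms. Since $F=-\log Z$ both initially and finally, $Y_t$ is the gain in kinetic energy.

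{\em Case (iii).} Give each of the $3n$ Cartesian components of the vectors $\sqrt{m_i}\,\br_i$ its own one-dimensional trap of height $\Delta$, without factors $\zeta$. Start each component uniformly in $|x|\le b/\sqrt\Delta$, $|\dot x|\le1/\sqrt2$. This initial distribution is of the type used in Theorem 2 of \cite{MT}, and it has $K\le4n$ and $\rho=O(\Delta^{3n/2})$.

Place reflecting walls at $x=\pm t\Delta^3$. A component with energy at most $\Delta^5$ does not reach them by time $t$. Lemma 3(b), (\ref{e:dom}) and (\ref{e:dom2}) give $Y_t\ge3n(\Delta-1)-K$ with probability $1-O(\Delta^{-2})$, and the mean is bounded as before. The confining volume is $O((t\Delta^3)^{3n})$. This completes the proof of Theorem 2.

\end{document}
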